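\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{B_2^n}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{An Elementary Proof of Khachiyan's Ellipsoid Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $w(K)$ be the largest volume of an ellipsoid contained in a convex body $K\subset\R^n$. Khachiyan conjectured, and Zhou, Zou, and Liu recently proved, that
\[
 w(K\cap H)\le\frac{\sqrt e}{2}\,w(K)
\]
whenever the halfspace $H$ is bounded by a hyperplane through the center of the largest ellipsoid, and that no smaller constant works in all dimensions. We give a one-page proof of this inequality, followed by a short verification of sharpness.

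\medskip\noindent The proof adds one rank-one term to the squared shape matrix of a competing ellipsoid. Taylor's formula for the exponential and Jensen's inequality show that the corrected matrix has determinant at most one, and evaluating that determinant gives the bound. The same argument gives a sharp volume bound for every displacement of the center. A variant recovers Zhou's optimal constant in each fixed dimension.
\end{abstract}

\noindent\textbf{Keywords:} John ellipsoid; Khachiyan's conjecture; central cut; support function; rank-one correction.

\section{Main result and proof strategy}\label{sec:intro}

Cutting a convex body through the center of its largest inscribed ellipsoid reduces the volume of that ellipsoid by a definite factor. The optimal dimension-free factor is $\sqrt e/2$. We show that it can be read off from a single determinant.

A convex body is a compact convex set $K\subset\R^n$ with nonempty interior. It is classical that $K$ contains exactly one ellipsoid of largest volume, its \emph{John ellipsoid} $J(K)$; see \cite{John,GG}. We write $c(K)$ for the center of $J(K)$ and $w(K)$ for its volume.

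\begin{theorem}[Zhou, Zou, and Liu \cite{ZZL}]\label{thm:main}
For every $n\ge1$, every convex body $K\subset\R^n$, and every closed halfspace $H$ with $c(K)\in\partial H$,
\begin{equation}\label{eq:main}
 w(K\cap H)\le\frac{\sqrt e}{2}\,w(K).
\end{equation}
No smaller constant independent of $n$ has this property.
\end{theorem}

The statement was conjectured by Khachiyan \cite{Kh}, following work of Tarasov, Khachiyan, and Erlikh \cite{TKE}. We know of two earlier proofs. The original one \cite{ZZL} builds two nested matrix square roots, estimates their traces through a noncommutative inequality for fractional powers, and optimizes the smaller of two resulting bounds. Zhou's later proof \cite{Z} finds the best constant in each dimension, using a conic dual certificate whose determinant is estimated separately in three ranges of dimensions. The proof below needs no operator monotonicity, no duality, and no case distinction. It also does not need John's contact-point theorem.

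The idea is easiest to see in the borderline case. Let $J(K)$ be the unit ball $\B$, and let $a+A\B\subset K$, with $A$ positive definite, have the origin on its boundary, so that $\|A^{-1}a\|=1$. If $u$ is a point where $\B$ touches $\partial K$ and $s=u^\top a$, then $s\le\|Au\|\le1-s$, and in particular $s\le1/2$. On this range of $s$,
\[
 Q=A^2+\Bigl(\frac4e-1\Bigr)aa^\top
 \qquad\text{satisfies}\qquad
 u^\top Qu\le1-2s+\frac4e\,s^2\le e^{-2s}.
\]
Thus $\log(u^\top Qu)$ is bounded by a \emph{linear} function of $u$. A translation absorbs a linear function, and maximality of the ball then forces $\det Q\le1$. Since $\det Q=(4/e)(\det A)^2$, we obtain $\det A\le\sqrt e/2$.

\paragraph{Organization of the proof.}
Section~\ref{sec:upper} carries out this argument for an arbitrary displacement, and Section~\ref{sec:sharp} shows that the constant is optimal. The three lemmas stated in these sections are proved in Section~\ref{sec:proofs}. Section~\ref{sec:fixed} adapts the method to a fixed dimension and is not needed for Theorem~\ref{thm:main}. Section~\ref{sec:related} discusses earlier work.

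\section{A volume bound from one rank-one correction}\label{sec:upper}

\subsection{Affine normalization and the displacement}
Volume ratios are affine invariants, so we assume $J(K)=\B$. Every ellipsoid can be written as $\E(a,A)=a+A\B$ with $A$ symmetric positive definite, and its volume is then $w(K)\det A$. In terms of the support function $h_K(u)=\max_{x\in K}u^\top x$,
\begin{equation}\label{eq:support}
 \E(a,A)\subset K
 \quad\Longleftrightarrow\quad
 u^\top a+\|Au\|\le h_K(u)\ \text{ for all unit vectors }u.
\end{equation}
In particular $h_K\ge1$ on the unit sphere. We measure the displacement of $\E(a,A)$ by
\begin{equation}\label{eq:sigma}
 \rho=\|A^{-1}a\|,\qquad \sigma=\frac{\rho}{1+\rho}\in[0,1).
\end{equation}
The origin is an interior point of $\E(a,A)$ exactly when $\rho<1$, that is, when $\sigma<1/2$.

\subsection{Two elementary ingredients}
The first ingredient compares the exponential function with a parabola.

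\begin{lemma}[Scalar comparison]\label{lem:scalar}
Define $\varphi:\R\to\R$ by $\varphi(0)=1/2$ and
\begin{equation}\label{eq:phi}
 e^{-x}=1-x+\varphi(x)\,x^2.
\end{equation}
Then $\varphi$ is positive and decreasing.
\end{lemma}

The second is a first-order consequence of the maximality of the ball.

\begin{lemma}[Determinant criterion]\label{lem:criterion}
Let $J(K)=\B$, let $a\in\R^n$, and let $Q$ be positive definite. Suppose that for every unit vector $u$,
\begin{equation}\label{eq:criterion}
 u^\top Qu\le h^2e^{-2s},\qquad\text{where }h=h_K(u)\text{ and }s=u^\top a/h.
\end{equation}
Then $\det Q\le1$.
\end{lemma}

\subsection{From containment to a volume bound}

\begin{proposition}[Displacement bound]\label{prop:main}
If $J(K)=\B$ and $\E(a,A)\subset K$, then, with $\sigma$ as in \eqref{eq:sigma},
\begin{equation}\label{eq:displacement}
 \det A\le(1-\sigma)e^{\sigma}.
\end{equation}
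\end{proposition}

\begin{proof}
Put $\kappa=4\varphi(2\sigma)-1$. By Lemma~\ref{lem:scalar}, we have $\kappa>4\varphi(2)-1=e^{-2}>0$ and
\begin{equation}\label{eq:parabola}
 (1-s)^2+\kappa s^2=1-2s+\varphi(2\sigma)(2s)^2\le e^{-2s}
 \qquad(s\le\sigma),
\end{equation}
with equality at $s=\sigma$. Define the positive definite matrix
\[
 Q=A^2+\kappa\,aa^\top.
\]
Let $u$ be a unit vector, $h=h_K(u)$, and $s=u^\top a/h$. Containment gives $\|Au\|\le h(1-s)$, so by Cauchy--Schwarz
\[
 hs=(Au)^\top A^{-1}a\le\rho\|Au\|\le\rho h(1-s).
\]
Hence $s\le\sigma$, and \eqref{eq:parabola} yields
\[
 u^\top Qu=\|Au\|^2+\kappa h^2s^2\le h^2\bigl((1-s)^2+\kappa s^2\bigr)\le h^2e^{-2s}.
\]
By Lemma~\ref{lem:criterion}, $\det Q\le1$. On the other hand, $Q=A(I+\kappa\,bb^\top)A$ with $b=A^{-1}a$, and $\|b\|=\rho=\sigma/(1-\sigma)$. The equality case of \eqref{eq:parabola} therefore gives
\[
 \det Q=(\det A)^2(1+\kappa\rho^2)
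 =(\det A)^2\,\frac{(1-\sigma)^2+\kappa\sigma^2}{(1-\sigma)^2}
 =\left(\frac{\det A}{(1-\sigma)e^{\sigma}}\right)^2.\qedhere
\]
\end{proof}

\subsection{Completion of the upper bound}
Let $\E(a,A)\subset K\cap H$ with $0\in\partial H$. The origin is not interior to this ellipsoid, so $\sigma\ge1/2$. The function $(1-\sigma)e^\sigma$ has derivative $-\sigma e^\sigma\le0$, and Proposition~\ref{prop:main} gives $\det A\le\frac12e^{1/2}$. This proves \eqref{eq:main}.

\section{Sharpness via regular simplices}\label{sec:sharp}

For $n\ge2$, take unit vectors $u_0,\dots,u_n\in\R^n$ with $u_i^\top u_j=-1/n$ for $i\ne j$. They are the facet normals of the regular simplex
\[
 \Delta_n=\{x:u_i^\top x\le1\text{ for }0\le i\le n\}.
\]
For $0\le\sigma<1$, let $E_{n,\sigma}$ be the ellipsoid with center $\sigma u_0$, semiaxis $1-\sigma$ along $u_0$, and all other semiaxes equal to
\begin{equation}\label{eq:mu}
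 \mu=\Bigl(1+\frac{2\sigma}{n-1}\Bigr)^{1/2}.
\end{equation}
Its displacement parameter \eqref{eq:sigma} is $\sigma$.

\begin{lemma}[The simplex family]\label{lem:simplex}
We have $J(\Delta_n)=\B$ and $E_{n,\sigma}\subset\Delta_n$.
\end{lemma}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
The ellipsoid $E_{n,1/2}$ lies in $H=\{x:u_0^\top x\ge0\}$, whose boundary contains $c(\Delta_n)=0$. Therefore
\[
 \frac{w(\Delta_n\cap H)}{w(\Delta_n)}\ge\frac12\Bigl(1+\frac1{n-1}\Bigr)^{(n-1)/2}\longrightarrow\frac{\sqrt e}{2}
 \qquad(n\to\infty),
\]
so \eqref{eq:main} fails in high dimensions for every smaller constant.
\end{proof}

More generally, $E_{n,\sigma}$ has relative volume $(1-\sigma)\mu^{n-1}\to(1-\sigma)e^\sigma$. Thus \eqref{eq:displacement} is the best dimension-free bound for each $\sigma$.

\section{Consequences of the method in fixed dimension}\label{sec:fixed}

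The same scalar comparison, applied in one more dimension, shows that $E_{n,\sigma}$ is exactly extremal. Only in this section do we use John's theorem \cite{John,Ball92}: if $J(K)=\B$, there are finitely many unit vectors $v_i$ with $h_K(v_i)=1$ and weights $c_i>0$ such that
\[
 \sum_ic_iv_i=0,\qquad\sum_ic_iv_iv_i^\top=I_n,\qquad\sum_ic_i=n.
\]
We also use the weighted Hadamard inequality. If unit vectors $x_i$ and weights $d_i>0$ satisfy $\sum_id_ix_ix_i^\top=I$, and $P$ is positive definite, then Jensen's inequality in an eigenbasis of $P$ gives
\begin{equation}\label{eq:hadamard}
 \log\det P=\sum_id_i\,x_i^\top(\log P)x_i\le\sum_id_i\log(x_i^\top Px_i).
\end{equation}

\begin{proposition}[Dimension-dependent bound]\label{prop:fixed}
If $n\ge2$, $J(K)=\B$, and $\E(a,A)\subset K$, then
\begin{equation}\label{eq:fixed}
 \det A\le(1-\sigma)\Bigl(1+\frac{2\sigma}{n-1}\Bigr)^{(n-1)/2}.
\end{equation}
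\end{proposition}

\begin{proof}
For $\sigma=0$ this is maximality of the ball, so let $\sigma>0$. With $\mu$ as in \eqref{eq:mu}, put
\[
 m=n-1+2\sigma,\qquad\theta=\frac{2\sigma(n+1)}m,\qquad
 \gamma^2=\frac{n}{(n+1)\mu^2}=\frac{n(n-1)}{(n+1)m}.
\]
Choose an orthogonal matrix $O$ with $OA^{-1}a=\rho e_1$. For $v\in\R^n$ we can write $OAv=((1-\sigma)t,y)$, where $t=v^\top a/\sigma$ and $y\in\R^{n-1}$. Define a linear map on $\R^{n+1}$ by
\[
 L(v,\tau)=\Bigl(\gamma y,\ \frac{\tau-z}{\sqrt n},\ e^{-\theta/2}z\Bigr),
 \qquad z=\frac{nt+\tau}{n+1}.
\]

\emph{Pointwise bound.} At $(v,\tau)=(v_i,1)$, containment gives $\|Av_i\|\le1-\sigma t$. Hence $t\le1$, so $z\le1$, and
\[
 \|y\|^2\le(1-\sigma t)^2-(1-\sigma)^2t^2
 =\frac{n+1}{n^2}\,(1-z)\bigl(m+(1-2\sigma)(n+1)z\bigr).
\]
Since $(n^2-1)(1-2\sigma)-m=nm(1-\theta)$, it follows that
\[
 \gamma^2\|y\|^2+\frac{(1-z)^2}{n}\le(1-z)\bigl(1+(1-\theta)z\bigr).
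\]
Adding $e^{-\theta}z^2$ and applying Lemma~\ref{lem:scalar} with $\theta z\le\theta$, we get
\[
 \|L(v_i,1)\|^2\le1-\theta z+\varphi(\theta)(\theta z)^2\le e^{-\theta z}.
\]
Denote this value of $z$ by $z_i$.

\emph{Determinant.} Let $D=\sqrt{n+1}\,\diag(n^{-1/2}I_n,1)$. The vectors $x_i=D^{-1}(v_i,1)$ have unit length. With $d_i=(n+1)c_i/n$, John's identities give $\sum_id_ix_ix_i^\top=I_{n+1}$ and $\sum_id_iz_i=1$. Inequality \eqref{eq:hadamard} for $P=(LD)^\top LD$ now yields $|\det LD|\le e^{-\theta/2}$. The map $v\mapsto(t,y)$ has determinant $\pm\det A/(1-\sigma)$, so
\[
 |\det LD|
 =\frac{\det A}{1-\sigma}\cdot\frac n{n+1}\cdot\frac{\gamma^{n-1}e^{-\theta/2}}{\sqrt n}\cdot\frac{(n+1)^{(n+1)/2}}{n^{n/2}}
 =\frac{e^{-\theta/2}\det A}{(1-\sigma)\mu^{n-1}}.
\]
This proves \eqref{eq:fixed}.
\end{proof}

The right side of \eqref{eq:fixed} decreases in $\sigma$, because its logarithmic derivative is $(n-1)/m-1/(1-\sigma)\le0$. Its value at $\sigma=1/2$ is $\frac12\bigl(\frac n{n-1}\bigr)^{(n-1)/2}$. We thus recover Zhou's sharp central-cut constant in dimension $n\ge2$ \cite[Theorem~1]{Z}.

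\section{Proofs of the supporting results}\label{sec:proofs}

\subsection{The scalar comparison}
\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
Taylor's formula with integral remainder gives $\varphi(x)=\int_0^1(1-t)e^{-tx}\,dt$. For $0<t<1$ the integrand is positive and decreasing in $x$.
\end{proof}

\subsection{The determinant criterion}
\begin{proof}[Proof of Lemma~\ref{lem:criterion}]
For $0<\varepsilon<1$, consider the ellipsoid $\E(\varepsilon a,Q^{\varepsilon/2})$. Let $u,h,s$ be as in \eqref{eq:criterion}, so that $h\ge1$ and $|s|\le\|a\|$. In an eigenbasis of $Q$, the squared coordinates of $u$ sum to one. Concavity of $x\mapsto x^\varepsilon$ therefore gives
\[
 \|Q^{\varepsilon/2}u\|^2=u^\top Q^\varepsilon u\le(u^\top Qu)^\varepsilon\le h^{2\varepsilon}e^{-2\varepsilon s}\le h^2e^{-2\varepsilon s}.
\]
With $C=\|a\|^2\varphi(-\|a\|)$, which does not depend on $u$ or $\varepsilon$, Lemma~\ref{lem:scalar} gives
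\[
 \varepsilon u^\top a+\|Q^{\varepsilon/2}u\|\le h\,(\varepsilon s+e^{-\varepsilon s})\le h\,(1+C\varepsilon^2).
\]
By \eqref{eq:support}, the ellipsoid lies in $(1+C\varepsilon^2)K$. Maximality of $\B$ in $K$ implies $(\det Q)^{\varepsilon/2}\le(1+C\varepsilon^2)^n$, and hence $\log\det Q\le2nC\varepsilon$. Let $\varepsilon\downarrow0$.
\end{proof}

\subsection{The simplex family}
\begin{proof}[Proof of Lemma~\ref{lem:simplex}]
The normals satisfy $\sum_iu_i=0$ and $\sum_iu_iu_i^\top=\frac{n+1}nI$. If $\E(a,A)\subset\Delta_n$, then $u_i^\top a+u_i^\top Au_i\le1$ for each $i$. Summing gives $\tr A\le n$, so $\det A\le1$ by the arithmetic--geometric mean inequality. Since $\B\subset\Delta_n$, the ball is the John ellipsoid.

The support function of $E_{n,\sigma}$ equals $\sigma+(1-\sigma)=1$ at $u_0$. At every other normal it equals
\[
 -\frac\sigma n+\frac1n\sqrt{(1-\sigma)^2+(n+1)(n-1+2\sigma)}=-\frac\sigma n+\frac{n+\sigma}n=1.
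\]
Hence $E_{n,\sigma}\subset\Delta_n$.
\end{proof}

\section{Related work and further directions}\label{sec:related}

\subsection{Intermediate ellipsoids and trace estimates}
Our account of the early history follows \cite{ZZL}. Tarasov, Khachiyan, and Erlikh \cite{TKE} stated the factor $0.843$ and found the circular cones whose ratios tend to $\sqrt e/2$. Khachiyan \cite{Kh} gave a proof of the factor $0.844\ldots$ and posed the conjecture. Both papers use an intermediate ellipsoid, whose normalized shape matrix is $(A+aa^\top/4)^{1/2}$. Zhou, Zou, and Liu \cite{ZZL} reached the sharp constant by applying that construction twice and combining the two trace constraints.

From this line of work we take the normalization, the reading of a central cut as $\|A^{-1}a\|\ge1$, and the idea of recording the displacement in a multiple of $aa^\top$. Our correction differs in being added to $A^2$. The identity $\det(A^2+\kappa aa^\top)=(\det A)^2(1+\kappa\rho^2)$ involves the displacement only through $\rho$. The position of $a$ relative to the axes of $A$, which is the main difficulty in \cite{ZZL}, therefore never enters.

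\subsection{Contact points and determinant inequalities}
Lemma~\ref{lem:criterion} is a perturbation argument of the kind used to prove John's theorem and the trace constraint in \cite{ZZL}. It also follows at once from John's theorem and the standard inequality \eqref{eq:hadamard}, since $\log\det Q\le-2\sum_ic_iv_i^\top a=0$.

The lifting of contact points to $\R^{n+1}$ in Section~\ref{sec:fixed} is a device used by Ball \cite{Ball91}. Zhou \cite{Z} also combines this lifting with a Jensen-type determinant inequality and scalar interpolation, in order to bound the determinant of a dual certificate from below. Here the determinant inequality is applied directly to the competing ellipsoid. The example $E_{n,1/2}\subset\Delta_n$ appears in \cite{Z} and is the polyhedral form of the cone example in \cite{TKE,Kh}.

\subsection{Further directions}
Zhou \cite{Z} also classifies the extremal central cuts and proves stability estimates, which we have not reproved. It would be interesting to derive them from the slack in \eqref{eq:hadamard} and in the scalar comparison, for every value of $\sigma$.

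\paragraph{Proof provenance.}
Theorem~\ref{thm:main} is due to \cite{ZZL}, and the central-cut case of Proposition~\ref{prop:fixed} to \cite{Z}. To our knowledge, the new points are the matrix $A^2+\kappa aa^\top$ with its exponential majorant, the resulting proofs, and the bounds \eqref{eq:displacement} and \eqref{eq:fixed} for general $\sigma$. Unlike those of \cite{ZZL,Z}, the present proofs have not been formalized in a proof assistant.

\end{document}
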